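\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sV}{\mathsf V}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\im}{im}
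\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}

\title[Monodromy and the type of a degeneration]{Monodromy and the type of a Calabi--Yau degeneration in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiarellotto and Lazda showed that, in residue characteristic $p>3$, the nilpotency index of monodromy determines the type of a minimal semistable model of a surface of Kodaira dimension $0$. We extend this to varieties of finite height, in all dimensions and for all $p$: the index of $p$-adic monodromy on middle cohomology is one more than the dimension of the dual complex. For $p>3$ the two most degenerate types are detected without any hypothesis on the height, and by $\ell$-adic monodromy as well. In general the hypothesis cannot be dropped. We give projective counterexamples in equal and in mixed characteristic, as well as a Calabi--Yau algebraic space of dimension three over a $5$-adic field with a Type II model and trivial monodromy.
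\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a complete discrete valuation ring with uniformiser $\pi$, fraction field $F$, and algebraically closed residue field $k$ of characteristic $p>0$. Let $X/F$ be smooth, proper and geometrically connected, of dimension $n\geq1$. We allow $X$ to be an algebraic space.

\begin{definition}
A \emph{minimal model} of $X$ is a proper, strictly semistable algebraic space $\cX/R$ with generic fibre $X$, such that the special fibre $Y$ is a scheme with projective components and the sheaf $\omega_\cX$ of relative logarithmic $n$-forms is torsion. We write $\Gamma$ for the dual complex of $Y$, and $d$ for its dimension.
\end{definition}

For surfaces this is \cite[Definition 5.1]{CL}, and Types I, II and III are the cases $d=0,1,2$. For each prime $\ell$, including $\ell=p$, there is a monodromy operator $N$ on the cohomology of $X$, and $N^{d+1}=0$. The main theorem of Chiarellotto and Lazda \cite[Theorem 1.2]{CL} shows that when $n=2$ and $p>3$, the nilpotency index of $N$ on the second cohomology of the canonical cover is exactly $d+1$. They expect a similar division into four types for Calabi--Yau threefolds. In this direction they prove that $N^3\neq0$ forces $\Gamma\cong S^3$ when $p>5$ and $\cX$ is a scheme, and they obtain the converse from the weight monodromy conjecture \cite[\S11]{CL}.

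The general question is whether the nilpotency index is always $d+1$. The answer depends on the slopes of Frobenius. We say that $X$ has \emph{finite height} if its $p$-adic cohomology $H^n(X)$ has a slope less than $1$. The dimension of the part of slope less than $1$ is then called the \emph{height}. For a Calabi--Yau variety with good reduction this is the Artin--Mazur height \cite{AM} of the special fibre.

\begin{theorem}[Theorem \ref{main}]\label{A}
Let $n$ and $p$ be arbitrary, let $X$ have finite height, and let $\cX$ be a minimal model.
\begin{enumerate}
\item For $\ell=p$, the nilpotency index of $N$ on $H^n(X)$ is $d+1$.
\item For $\ell\neq p$, the lowest weight of $H^n(X)$ is $n-d$. The nilpotency index is $d+1$ if $n-d\leq2$, or if the height is $1$, or if the weight monodromy conjecture holds for $H^n(X)$.
\end{enumerate}
\end{theorem}

In particular such a model is smooth if and only if the $p$-adic monodromy on $H^n(X)$ vanishes. For the two largest values of $d$ the height is automatically finite after a cover. Write the order of $\omega_X$ as $mp^a$ with $p\nmid m$, and let $\widetilde X\to X$ be the cyclic cover of degree $m$ defined by $\omega_X^{p^a}$.

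\begin{theorem}[Theorems \ref{top} and \ref{sphere}]\label{B}
Let $p>3$, and let $\cX$ be any minimal model. For every $\ell$, the nilpotency index of $N$ on $H^n(\widetilde X)$ is $n+1$ if and only if $d=n$, and it is $n$ if and only if $d=n-1$.

If $\omega_X$ is trivial and $d=n$, then $\Gamma$ is a rational homology manifold. If moreover $X$ is projective and $H^i(X,\cO_X)=0$ for $0<i<n$, then $\Gamma$ is a rational homology sphere.
\end{theorem}

The case $n=2$ is the criterion of \cite{CL}. The case $n=3$ gives the equivalence of $N^3\neq0$ and $\Gamma\cong S^3$ for $p>3$ and for algebraic space models, with no appeal to the weight monodromy conjecture. It also settles Type III (Corollary \ref{cy3}). In the remaining cases the expected statement is false.

\begin{theorem}[Theorems \ref{ex1}, \ref{ex2} and \ref{ex3}]\label{C}
In each of the following situations there is an $X$ with a minimal model such that $d=1$, but $N=0$ on all the cohomology of the canonical cover of $X$, for every $\ell$.
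\begin{enumerate}
\item $p$ is arbitrary, $\mathrm{char}(F)=p$, $X$ is projective and $\omega_X$ is trivial.
\item $p$ is any odd prime, $\mathrm{char}(F)=0$, $X$ is projective and $\omega_X$ has order $p$.
\item $p=5$, $\mathrm{char}(F)=0$, and $X$ is a small resolution of a nodal hypersurface of bidegree $(3,3)$ in $\P^2\times\P^2$. Thus $X$ is a simply connected Calabi--Yau threefold in the category of algebraic spaces.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The third example has $d=n-2$, so the range $d\geq n-1$ in Theorem \ref{B} is optimal. We do not know a \emph{projective} example in mixed characteristic with $\omega_X$ trivial.
\item The last statement of Theorem \ref{A} applies to every singular model with $n\leq3$. By \cite{Ito} it also applies whenever $\mathrm{char}(F)=p$ and $\cX$ is a scheme. We have not been able to prove it without one of the three stated conditions.
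\item The results apply to perfect residue fields by unramified base change.
\end{enumerate}
\end{remark}

In residue characteristic $0$ the surface case goes back to Kulikov and Persson. The higher dimensional picture is due to Nicaise and Xu \cite{NX}, Halle and Nicaise \cite{HN}, and Koll\'ar and Xu \cite{KX}, using Hodge theory and the minimal model program. There the index is always $d+1$, so Theorem \ref{C} is a purely arithmetic phenomenon. In particular it differs from the complex degeneration with trivial monodromy of Cynk and van Straten \cite{CvS}, which has no semistable minimal model. In characteristic $p$, logarithmic K3 and Enriques surfaces were classified by Nakkajima \cite{Nk00}. Koll\'ar's $\P^1$-links between minimal strata \cite[\S4.4]{K13} were obtained for threefolds with $p>5$ in \cite{FW}; see also \cite[Proposition 11.7]{CL}.

Our proofs replace the volume form by the Witt vector cohomology $H^n(Y,W\cO_Y)$, which turns out to be shared by all the strata of $Y$. Together with bend and break this supplies the $\P^1$-links that we need. (Witt vector cohomology is played against uniruledness in a similar way in \cite{Esn,PZ}.) The main point is then that transport around a loop of links acts trivially on a suitable `transcendental' part of the cohomology of a minimal stratum. This allows us to compute $N^d$ directly.

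\subsection*{Notation and conventions}
We put $W=W(k)$. For $\ell\neq p$, $H^i(X)$ means $H^i_{\text{\'et}}(X_{\overline F},\Q_\ell)$. For $\ell=p$ it means the rational log-crystalline cohomology of $Y$. This is $D_{\rm st}$ of $p$-adic \'etale cohomology if $\mathrm{char}(F)=0$ \cite{CN}. If $\mathrm{char}(F)=p$ and $X$ is a scheme, it is the $(\varphi,N)$-module of rigid cohomology over the Robba ring \cite[Proposition 2.3]{CL}. For varieties over $k$, $H^i$ means $\ell$-adic or rigid cohomology. A subscript such as ${<}1$ always refers to slopes on the latter.

A \emph{stratum} of $Y$ is a connected component of an intersection of irreducible components, and $Y^{(s)}$ is the disjoint union of the strata of codimension $s$. The strata properly contained in a stratum $S$ form a divisor $D_S$, and $\omega_Y|_S=\omega_S(D_S)$. We put $S^\circ=S\setminus D_S$, and call $S$ \emph{minimal} if $D_S=\emptyset$.

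\section{Review of weights and slopes}

For every $\ell$ there is a weight spectral sequence
\begin{equation}\label{wss}
E_1^{s,t}=\bigoplus_{j\geq\max(0,-s)}H^{t-2j}(Y^{(s+2j)})(-j)\Rightarrow H^{s+t}(X),
\end{equation}
which degenerates at $E_2$ \cite{Mok,Nk05,Ny}. It depends only on the log scheme $Y$, and so is available for algebraic space models, as in \cite{CL}. We call $E_2^{s,t}$ the part of weight $t$. The operator $N$ is induced by maps $E_1^{s,t}\to E_1^{s+2,t-2}$ which are, up to sign and twist, the identity on common summands. Put $c=n-d$, and let
\[\rho:H^c(Y^{(d-1)})\to H^c(Y^{(d)})\]
be the alternating sum of the restriction maps. We write $\epsilon(S,Z)=\pm1$ for the sign attached to $Z\subset S$.

\begin{lemma}\label{crit}
We have $N^{d+1}=0$. The weights of $H^n(X)$ are at least $c$, and the part of weight $c$ is $\coker\rho$. Moreover $N^d\neq0$ on $H^n(X)$ if and only if the intersection form of $Y^{(d)}$ is non-zero on $(\im\rho)^\perp$. If $d=1$ and $H^*(Y^{(0)})\to H^*(Y^{(1)})$ is onto, then $N=0$ on $H^*(X)$.
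\end{lemma}

\begin{proof}
The columns with $|s|>d$ vanish. The differential leaving $E_1^{-d,n+d}=H^c(Y^{(d)})(-d)$ is the Gysin map, which up to sign is the transpose of $\rho$. Hence $N^d$ is given by the natural map $(\im\rho)^\perp\to\coker\rho$. This is zero exactly when $(\im\rho)^\perp$ is isotropic. In the last case $E_2^{1,t}=0$ for all $t$.
\end{proof}

We will use the following standard facts.
\begin{enumerate}
\item If $U/k$ has dimension $v$, the slopes of $H^i_c(U)$ lie in $[\max(0,i-v),\min(i,v)]$ \cite{CLS}. By duality the same holds for $H^i(U)$ when $U$ is smooth. If $U$ is smooth and projective, the slopes are symmetric about $i/2$, by hard Lefschetz.
\item If $U$ is open in a proper variety $S$ and $I$ is the ideal of the complement, then $H^i_c(U)_{<1}=H^i(S,WI)_\Q$ \cite[Theorem 1.1]{BBE}. Similarly $H^i(X)_{<1}=H^i(Y,W\cO_Y)_\Q$ \cite{Lor}.
\item For a smooth projective variety over a finite field, $H^i$ is pure of weight $i$. The trace on $H^i$ of an algebraic correspondence is rational and independent of $\ell$, including $\ell=p$ \cite{KM}.
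\end{enumerate}

\begin{lemma}[\cite{BS,Esn}]\label{bs}
Let $Z\to S$ be a morphism of smooth projective varieties such that $\CH_0(Z)\to\CH_0(S)$ is onto over every algebraically closed extension of $k$. Then $H^i(S)_{<1}\to H^i(Z)_{<1}$ is injective. In particular $H^i(S)_{<1}=0$ for $i>\dim Z$.
\end{lemma}

\begin{proof}
With rational coefficients, the diagonal of $S$ is the sum of a cycle coming from $S\times Z$ and a cycle supported on $B\times S$, with $B$ a divisor. The second acts through $H^{i-2}(B')(-1)$ for an alteration $B'\to B$, and so it kills $H^i(S)_{<1}$.
\end{proof}

It follows that a smooth projective variety $Z$ with $H^{\dim Z}(Z)_{<1}\neq0$ is not uniruled.

\section{Normal crossings varieties of finite height}\label{snc}

In this section $Y$ can be any connected simple normal crossings variety of dimension $n$ with projective components and torsion dualising sheaf $\omega_Y$. We assume that it has finite height, meaning that
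\[h=\dim H^n(Y,W\cO_Y)_\Q>0.\]
For a stratum $S$, put $M(S^\circ)=H^{\dim S}(S,WI_{D_S})$. If $D$ is either $Y$ or a connected component of some $D_S$, put $M(D)=H^{\dim D}(D,W\cO_D)$. Top cohomology is right exact, so these modules are complete for the Verschiebung $\sV$. Their quotients by $\sV^r$ are the corresponding groups for Witt vectors of length $r$.

\begin{lemma}\label{witt}
The sheaf $\omega_Y$ is trivial. The natural map $M(S^\circ)\to M(D)$ is an isomorphism when $S$ is an irreducible component of $D$. The boundary map $M(D)\to M(S^\circ)$ is an isomorphism when $D$ is a connected component of $D_S$. Hence all these modules are isomorphic to $M(Y)$, compatibly with Frobenius and $\sV$.
\end{lemma}

\begin{proof}
Since $M(Y)\neq0$ we have $H^n(Y,\cO_Y)\neq0$. So the torsion line bundle $\omega_Y$ has a non-zero section, and is trivial. By adjunction every $\omega_D$ and every $\omega_S(D_S)$ is trivial.

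We first show that both maps are onto. The sheaf $W_rI$ is an iterated extension of copies of $I$, and its cohomology has finite length. It therefore suffices to prove one coherent vanishing statement in each case. In the first case, let $D'$ be the union of the other components of $D$; we need $H^{\dim D}(D',\cO)=0$. This group is dual to $H^0(D',\cO(-S\cap D'))$, which is zero because every connected component of $D'$ meets $S$. In the second case we use
\[0\to I_{D_S}\to I_{D_S-D}\to\cO_D\to0,\]
and $H^{\dim S}(S,I_{D_S-D})$ is dual to $H^0(S,\cO(-D))=0$.

Each of our maps therefore occurs in a chain of surjections $M(Z)\to\dots\to M(Y)$, with $Z$ a minimal stratum. Now $M(Z)/\sV=H^{\dim Z}(Z,\cO)=k$. Thus a non-zero closed $\sV$-stable submodule of $M(Z)$ contains $\sV^rM(Z)$ for some $r$, and has finite colength. As $M(Y)$ has infinite length, the composite is injective.
\end{proof}

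\begin{remark}\label{spec}
We will twice need to specialise to a finite field. Spread $Y$ out over a smooth $\F_p$-scheme. The crystalline cohomology groups of the strata, and the cohomology groups of the complexes $H^t(Y^{(\bullet)})$, are fibres of convergent $F$-isocrystals. Their Newton polygons are constant on a dense open set. So there is a closed fibre $Y_0$ with the same dual complex, the same slopes on all these groups, and the same $\ell$-adic restriction maps and intersection forms. For $Y_0$, the Mayer--Vietoris spectral sequence
\begin{equation}\label{mv}
E_1^{s,t}=H^t(Y^{(s)})_{<1}\Rightarrow H^{s+t}(Y,W\cO_Y)_\Q
\end{equation}
degenerates at $E_2$ by purity. Hence $Y_0$ has finite height, and by Lemma \ref{witt} its height is $h$.
\end{remark}

\begin{lemma}\label{curves}
If $S$ is not minimal, then $D_S$ has an irreducible component $S'$ such that $\CH_0(S')\to\CH_0(S)$ is onto over every algebraically closed extension of $k$.
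\end{lemma}

\begin{proof}
Let $v=\dim S$. Since $-K_S$ is effective and non-zero, $S$ is uniruled by the theorem of Miyaoka and Mori \cite[\S IV.1]{K96}. Choose a dominant morphism $e:\P^1\times B\to S$, with $B$ smooth and irreducible of dimension $v-1$. It is enough to show that all these curves meet $D_S$, since they then all meet one component of it.

If they do not, we may shrink $B$ so that $e$ lands in $S^\circ$. By Lemma \ref{witt} and duality, $H^v(S^\circ)_{>v-1}\neq0$. For any dense open $U\subset S^\circ$ this group injects into $H^v(U)$, because $H^v_c(S^\circ\setminus U)_{<1}=0$. If $U$ is small enough, $e^{-1}U\to U$ is a composite of a finite radicial map and a finite \'etale map, so $H^v(U)$ injects into $H^v(e^{-1}U)$. But the resulting map factors through
\[H^v(\P^1\times B)=H^v(B)\oplus H^{v-2}(B)(-1),\]
whose slopes are at most $v-1$. This is a contradiction.
\end{proof}

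\begin{proposition}\label{links}
Every minimal stratum $Z$ has dimension $c=n-d$, and $\dim H^c(Z)_{<1}=h$. A stratum $S$ of dimension $c+1$ is of one of the following two kinds.
\begin{itemize}
\item An \emph{end}: $D_S$ is a single minimal stratum, and $H^c(S)_{<1}=0$.
\item A \emph{link}: $D_S=Z\sqcup Z'$, and a dense open subset of $S$ is a $\P^1$-bundle in which $Z$ and $Z'$ are sections.
\end{itemize}
If $\dim S\geq c+2$, then $D_S$ is connected. Any two minimal strata are joined by a chain of links.
\end{proposition}

\begin{proof}
Let $S$ have dimension $v$, and let $D_S$ have $r\geq1$ connected components. We have an exact sequence
\[H^{v-1}(S)_{<1}\to H^{v-1}(D_S,W\cO)_\Q\to M(S^\circ)_\Q\to0.\]
By Lemma \ref{witt} the middle term is $M(Y)_\Q^{\oplus r}$, and the first map has rank $(r-1)h$.

For the statements about dimension and connectedness we may work over a finite field. There $M(Y)_\Q\cong M(Z)_\Q$ is pure of weight $\dim Z$ for every minimal $Z$, so all minimal strata have the same dimension $c$. Since $H^{v-1}(S)$ has weight $v-1$, we get $r=1$ unless $v=c+1$.

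Now let $v=c+1$. By Lemmas \ref{bs} and \ref{curves}, $H^c(S)_{<1}$ injects into $H^c(Z)_{<1}$ for some component $Z$ of $D_S$. Its dimension is therefore $(r-1)h$, and this is at most $h$. If $r=1$ we have an end.

Otherwise $r=2$ and $H^c(S)_{<1}\neq0$. Let $S\dashrightarrow Q$ be the maximal rationally chain connected fibration, which is a proper morphism on a dense open subset \cite[IV.5.2]{K96}. We have $\dim Q\leq c$ because $S$ is uniruled. Lemma \ref{bs}, applied to an alteration of a multisection, gives $\dim Q\geq c$. A prime divisor of $S$ which does not dominate $Q$ is covered by components of limits of fibres, and so is uniruled. Hence $Z$ and $Z'$ both dominate $Q$. The generic fibre is a regular proper curve with field of constants $k(Q)$, and its canonical degree is
\[-[k(Z):k(Q)]-[k(Z'):k(Q)]\geq-2.\]
So both degrees are $1$, and the generic fibre is $\P^1$.

Finally, two components of $D_S$ or of $Y$ which meet have a minimal stratum in common. The last claim therefore follows from connectedness, by induction on the dimension.
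\end{proof}

\section{The monodromy operator}

\begin{theorem}\label{main}
Let $X$ have finite height $h$, let $\cX$ be a minimal model, and put $c=n-d$. Then the weight $c$ part of $H^n(X)$ is non-zero for every $\ell$. We have $N^d\neq0$ on $H^n(X)$ if $\ell=p$, if $c\leq2$, if $h=1$, or if the weight monodromy conjecture holds for $H^n(X)$.
\end{theorem}

\begin{proof}
The weight monodromy conjecture says that $N^d$ maps onto the weight $c$ part, so the last case follows from the first assertion. By Lemma \ref{crit}, everything else is a statement about $\rho$ and the intersection form. When $\ell\neq p$ we may therefore assume, by Remark \ref{spec}, that $k=\overline{\F}_p$. All the varieties and maps below are then defined over some $\F_q$.

For a smooth projective variety $B$ we define a direct summand $T(B)\subset H^c(B)$. If $\ell=p$, it is $H^c(B)_{<1}+H^c(B)_{>c-1}$. If $\ell\neq p$, it is the sum of the generalised eigenspaces of Frobenius for the eigenvalues $\alpha$ such that $\alpha/q$ is not an algebraic integer. This summand and its natural complement are preserved by correspondences. They are orthogonal when $\dim B=c$; for $\ell\neq p$ this is because $q^c/\alpha=\overline\alpha$. Moreover $T(B)=0$ if and only if $H^c(B)_{<1}=0$. For $\ell=p$ this is the symmetry of the slopes, and for $\ell\neq p$ it follows from independence of $\ell$.

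A Gysin image of $H^{c-2}(B')(-1)$ has no component in $T(B)$. Hence the map $T(B_2)\to T(B_1)$ induced by a correspondence depends only on its class in $\CH_0((B_2)_{k(B_1)})$. In particular a birational map between minimal strata and its inverse induce mutually inverse maps on $T$. These maps are also adjoint, so they are isometries.

For an end $S$ we have $T(S)=0$. A link $S$ gives a birational map $\phi:Z\dashrightarrow Z'$. The inclusion of $Z$ in $S$ has a rational retraction, and it defines the same class in $\CH_0(S_{k(Z)})$ as the composite $Z\dashrightarrow Z'\subset S$. So the image of $T(S)$ in $T(Z)\oplus T(Z')$ is the graph of $\phi^*$. Define the \emph{transport} along $S$ to be the isometry
\[\tau_S=-\epsilon(S,Z)\epsilon(S,Z')\,\phi^*:T(Z')\to T(Z).\]
Fix a minimal stratum $Z_1$, and let $G$ be the group of isometries of $T(Z_1)$ obtained by transport around closed chains of links. Each element of $G$ is, up to sign, induced by a birational self-map of $Z_1$.

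Since all minimal strata are linked, the $T$-part of $\coker\rho$ is the space of coinvariants $T(Z_1)_G$. The $T$-part of $(\im\rho)^\perp$ consists of the families $(x_Z)$ with $x_Z=\tau_Sx_{Z'}$ for every link. It is thus identified with $T(Z_1)^G$. The intersection form on it is that of $Z_1$, multiplied by the number of minimal strata. We know that $T(Z_1)$ is non-zero and non-degenerate. So the weight $c$ part is non-zero if $G$ is unipotent, by Kolchin's theorem, and $N^d\neq0$ if $G$ is trivial.

Let $\ell=p$. A non-minimal stratum has no top degree coherent cohomology, so in \eqref{mv} we have $E_1^{s,n-s}=0$ for $s<d$. Hence $M(Y)_\Q$ is a quotient of
\[(\coker\rho)_{<1}=(H^c(Z_1)_{<1})_G.\]
Both $M(Y)_\Q$ and $H^c(Z_1)_{<1}$ have dimension $h$, so $G$ acts trivially on $H^c(Z_1)_{<1}$. It then acts trivially on the dual space $H^c(Z_1)_{>c-1}$, and so $G$ is trivial.

Let $\ell\neq p$ and $g\in G$. Represent $g$ by a correspondence; it commutes with Frobenius. The pairs $(\lambda,\alpha)$ of simultaneous eigenvalues of $g$ and Frobenius on $H^c(Z_1)$ are determined by the traces of monomials in these two operators. They therefore form a Galois-stable multiset which is the same in crystalline cohomology. If $\alpha/q$ is not integral, some conjugate of $\alpha$ has slope less than $1$. The previous paragraph then gives $\lambda=1$. Thus $g$ is unipotent on $T(Z_1)$.

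It remains to see that $g$ is semisimple on $T(Z_1)$ when $h=1$ or $c\leq2$. If $h=1$, the eigenvalues of Frobenius on $T(Z_1)$ are the conjugates of one simple eigenvalue, so they are distinct, and $g$ commutes with Frobenius. If $c\leq2$, then $\pm g$ comes from an automorphism of $Z_1$, since $\omega_{Z_1}$ is trivial. For $c\leq1$ this has finite order on $H^c$. For $c=2$ we use the theorem of Esnault and Srinivas \cite[Theorem 1.1]{ES}: an automorphism of a smooth projective surface has finite order on any stable subspace of $H^2$ orthogonal to an ample class.
\end{proof}

\section{Maximal and almost maximal degenerations}

In this section $p>3$. A torsion vertical divisor on $\cX$ is a multiple of $Y$, so $\omega_\cX$ and $\omega_X$ have the same order. The cover $\widetilde X$ therefore extends to a finite \'etale cover of $\cX$. This is a minimal model with the same value of $d$, and its canonical sheaf has $p$-power order.

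\begin{proposition}\label{auto}
If $\omega_\cX$ has $p$-power order and $c=n-d\leq1$, then $X$ has finite height.
\end{proposition}

\begin{proof}
Let $\Omega$ generate $\omega_Y^{q}$, with $q$ a power of $p$. Each component $Z$ of $Y^{(d)}$ is a point or a curve of genus one. The iterated residue of $\Omega$ along $Z$ is $\theta_Z^q$ for a unique non-zero $c$-form $\theta_Z$.

Let $S$ be a component of $Y^{(d-1)}$ with $D_S\neq\emptyset$ and $H^c(S)\neq0$. If $c=0$, then $S=\P^1$ and $D_S$ consists of two points; we let $B$ be a point. If $c=1$, then $S$ is ruled over a curve $B$ of positive genus. The components of $D_S$ have genus one, so they are horizontal. By adjunction their total degree over $B$ is $2$. In both cases $D_S\to B$ is an \'etale double cover.

A logarithmic form on $\P^1$ with two poles has opposite residues there. Since $q$ is odd, the covering involution changes the sign of the residue of $\Omega|_S$ along $D_S$. A translation of a genus one curve cannot do this. So $D_S=Z\sqcup Z'$ with $Z\cong B\cong Z'$. The image of $H^c(S)=H^c(B)$ is the graph of this isomorphism, and the transport $\tau_S$, defined as before, sends $\theta_{Z'}$ to $\theta_Z$.

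It follows that $\coker\rho$ has a direct summand $H^c(Z)_G$, where $G$ acts through signed automorphisms of $Z$ which fix $\theta_Z$. If $c=0$, the sign must be $+1$. If $c=1$, such an element acts as an automorphism of the Jacobian fixing a non-zero $1$-form, and this is the identity because $p>3$. So $\coker\rho$ contains $H^c(Z)$, which has a slope less than $1$.
\end{proof}

\begin{theorem}\label{top}
Let $\ell$ be any prime. If either $d\geq n-1$ or $N^{n-1}\neq0$ on $H^n(\widetilde X)$, then the nilpotency index of $N$ on $H^n(\widetilde X)$ is $d+1$.
\end{theorem}

\begin{proof}
The second condition implies the first, by Lemma \ref{crit}. Now apply Proposition \ref{auto} and Theorem \ref{main} to $\widetilde X$.
\end{proof}

\begin{lemma}\label{global}
If $X$ is projective and $H^i(X,\cO_X)=0$, then $H^i(\Gamma,\Q)=0$. If $X$ is geometrically simply connected, then $\pi_1(\Gamma)$ has no non-trivial finite quotient.
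\end{lemma}

\begin{proof}
For $\ell=p$, the term $E_2^{i,0}$ of \eqref{wss} is the cohomology of $\Gamma$ and has slope $0$. So it suffices to show that $H^i(X)_{<1}=0$. If $\mathrm{char}(F)=0$, this holds because the Newton polygon lies above the Hodge polygon. If $\mathrm{char}(F)=p$, then $H^i(W\cO)$ vanishes on the geometric generic fibre. Hence the cohomology of $X$ over the bounded Robba ring \cite{LP} has generic slopes at least $1$. Its special slopes are those of $H^i(X)$, and the special Newton polygon lies above the generic one \cite[\S5]{Ked}.

A connected finite cover of $\Gamma$ gives a connected finite \'etale cover of $Y$, which lifts to $\cX$. The special fibre of the lift is connected and reduced, so its generic fibre is geometrically connected. This proves the second statement.
\end{proof}

\begin{theorem}\label{sphere}
Suppose that $\omega_X$ is trivial and $d=n$. Then $\Gamma$ is an orientable rational homology manifold. If $X$ is projective and $H^i(X,\cO_X)=0$ for $0<i<n$, then $\Gamma$ has the rational homology of $S^n$.
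\end{theorem}

\begin{proof}
By Proposition \ref{auto} the results of \S\ref{snc} apply, with $c=0$ and $h=1$. The proof of Theorem \ref{main} gives $H^n(\Gamma,\Q)=\Q$, so the second statement follows from Lemma \ref{global}. For the first, let $S$ be a stratum of dimension $v\geq1$. We must show that the dual complex of $D_S$ has the rational cohomology of a $(v-1)$-sphere.

By Lemma \ref{curves} and induction, $\CH_0$ of every stratum is generated by a point. \'Etale cohomology with $\Q_p$-coefficients is the slope $0$ part of crystalline cohomology, so by Lemma \ref{bs} every stratum is $\Q_p$-acyclic. Hence the reduced cohomology of the dual complex of $D_S$ in degree $i-1$ is $H^i_c(S^\circ,\Q_p)$.

Put $I=I_{D_S}\cong\omega_S$. By Artin--Schreier--Witt theory, $H^i_c(S^\circ,\Z/p^r)$ is the Frobenius-fixed part of $H^i(S,W_rI)$. Lemma \ref{witt} identifies $M(S^\circ)$ with $W$. So $H^v_c(S^\circ,\Z_p)=\Z_p$, and Frobenius is bijective on $H^v(S,I)$. The Serre duality pairing
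\[H^i(S,I)\times H^{v-i}(S,\cO_S)\to H^v(S,I)\]
commutes with Frobenius. Thus Frobenius is bijective on both factors, and the pairing is perfect on the fixed parts. This says that the cup product map of perfect complexes
\[R\Gamma_c(S^\circ,\Z_p)\to R\mathrm{Hom}(R\Gamma(S,\Z_p),\Z_p)[-v]\]
is an isomorphism modulo $p$, and hence an isomorphism. Therefore $H^i_c(S^\circ,\Q_p)$ is $\Q_p$ for $i=v$ and zero otherwise.
\end{proof}

\begin{corollary}\label{cy3}
Let $X$ be a projective, geometrically simply connected threefold with $\omega_X$ trivial and $H^1(X,\cO_X)=H^2(X,\cO_X)=0$, and let $\cX$ be a minimal model. Then for every $\ell$, the following hold on $H^3(X)$.
\begin{enumerate}
\item $N^3\neq0$ if and only if $\Gamma$ is a $3$-sphere.
\item $N^3=0$ and $N^2\neq0$ if and only if $\Gamma$ is a $2$-disc.
\item $N^2=0$ if and only if $\Gamma$ is a tree. If moreover $X$ has finite height, this tree is a point when $N=0$ and a segment when $N\neq0$.
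\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems \ref{main} and \ref{top}, we need only identify $\Gamma$ for each $d$. If $d=3$, the link of a vertex is a closed surface with the rational homology of $S^2$, so $\Gamma$ is a closed $3$-manifold. As in \cite{CL}, its fundamental group is residually finite \cite{Hem}, hence trivial by Lemma \ref{global}, and the Poincar\'e conjecture applies. If $d=2$, Proposition \ref{links} shows that $\Gamma$ is a compact surface, possibly with boundary. By Lemma \ref{global} it is a disc. If $d=1$, the same lemma shows that $\Gamma$ is a tree. In the case of finite height its vertices have valency at most two, by Proposition \ref{links}.
\end{proof}

\section{Two projective counterexamples}

Our first example uses the families of abelian varieties of Moret-Bailly, in the higher dimensional form studied by R\"ossler and Schr\"oer \cite{RS}.

\begin{theorem}\label{ex1}
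For every $p$ there is a projective minimal model $\cX$ over $k[[\pi]]$, with $n=2p$, $d=1$ and $\omega_\cX$ trivial, such that $N=0$ on $H^*(X)$ for every $\ell$. The monodromy also vanishes for every finite \'etale cover of $\cX$.
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the blow-up of the quadric $x_0x_1=\pi(x_2^2+\dots+x_p^2)$ in $\P^p_R$ along the Weil divisor $x_0=\pi=0$. It is strictly semistable, and $\omega_{\mathcal B}=\cO(1-p)$. Its special fibre has two rational components. One of them is $\P^{p-1}$, and the double locus is a hyperplane in it.

Let $A=E^{p+1}$, with $E/k$ a supersingular elliptic curve. The kernel of Frobenius on $A$ is $\alpha_p^{p+1}$. So the tautological line bundle $\cO(-1)\subset\mathrm{Lie}(A)\otimes\cO$ on $\P^p$ defines a subgroup scheme $H\subset A\times\P^p$, isomorphic to the kernel of Frobenius $\cO(-1)\to\cO(-p)$. The quotient $\mathcal A=(A\times\P^p)/H$ is a projective abelian scheme, and there is an exact sequence
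\[0\to\cO(-1)\to\cO^{p+1}\to\mathrm{Lie}(\mathcal A)\to\cO(-p)\to0.\]
Thus $\omega_{\mathcal A/\P^p}=\cO(p-1)$, and $\cX=\mathcal A\times_{\P^p}\mathcal B$ has trivial canonical sheaf.

The map $A\times\mathcal B_k\to Y$ is a universal homeomorphism, so it induces isomorphisms on the cohomology of strata. Hence $H^*(Y^{(0)})\to H^*(Y^{(1)})$ is onto, and $N=0$ by Lemma \ref{crit}. Since $\mathcal B_k$ is simply connected, passing to a connected finite \'etale cover only replaces $A$ by an isogenous abelian variety in this argument.
\end{proof}

The second example twists an intersection of two Fermat hypersurfaces by torsion line bundles. The relation between such intersections and powers of a curve goes back to Terasoma \cite{Ter}.

\begin{theorem}\label{ex2}
For every odd $p$ there is a projective minimal model over a finite extension of $W$, with $n=4p-3$, $d=1$ and $\omega_X$ of order $p$, such that $N=0$ on the cohomology of the degree $p$ canonical cover of $X$, for every $\ell$.
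\end{theorem}

\begin{proof}
Let $R=W[\zeta_p,\pi]$ with $\pi^p=1-\zeta_p$. Let $\mathcal E$ be the canonical lift of an ordinary elliptic curve, and choose a line bundle of order $p$ on it which is non-trivial on $\mathcal E_k$. Index the factors of $\mathcal A=\mathcal E^{2p}$ by $\zeta\in\mu_{2p}$, and let $\eta_\zeta$ be the corresponding line bundles on $\mathcal A$, with their $p$th powers trivialised. The projective bundle $\P(\bigoplus\eta_\zeta)$ has homogeneous coordinates $u_\zeta$, and the $u_\zeta^p$ are all sections of $\cO(p)$. Blow up the two disjoint loci
\[\{\pi=0,\ u_\zeta=0\text{ for }\zeta\in\mu_p\},\qquad\{\pi=0,\ u_\zeta=0\text{ for }\zeta\in-\mu_p\},\]
with exceptional divisors $E_+$ and $E_-$. The result $\mathcal P$ is strictly semistable. Its special fibre is a chain of three components, and all the strata are smooth over $\mathcal A_k$. The sections
\[\sum_\zeta(1+\zeta)u_\zeta^p,\qquad\sum_\zeta(1-\zeta)u_\zeta^p\]
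vanish to order $p$ along $E_+$ and $E_-$ respectively. Remove these factors, and let $\cX\subset\mathcal P$ be the common zero locus.

We check that $\cX$ is transverse to the strata. Trivialising the $\eta_\zeta$ locally replaces $u_\zeta^p$ by $x_\zeta=e_\zeta u_\zeta^p$, where $e_\zeta$ is a unit on $\mathcal A$. The forms $\vartheta_\zeta=d\log e_\zeta$ are a basis of the invariant $1$-forms on $\mathcal A_k$, and in characteristic $p$ we have $dx_\zeta=x_\zeta\vartheta_\zeta$. Away from $E_\pm$, the differentials of our equations are
\[2\sum_{\mu_p}x_\zeta\vartheta_\zeta\quad\text{and}\quad2\sum_{-\mu_p}x_\zeta\vartheta_\zeta,\]
which are independent. On $E_+$, let $\Pi$ and $U_\zeta$ be the homogeneous coordinates corresponding to $\pi$ and to $u_\zeta$, $\zeta\in\mu_p$. The second differential is unchanged and non-zero. The first becomes
\[2\sum_{\mu_p}e_\zeta U_\zeta^p\vartheta_\zeta+\Pi^p\sum_{-\mu_p}b_\zeta x_\zeta\vartheta_\zeta,\]
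where the $b_\zeta=(1+\zeta)/\pi^p$ are distinct in $k$. These are independent if some $U_\zeta\neq0$. Otherwise $\Pi\neq0$, and they are independent because the equation $\sum_{-\mu_p}x_\zeta=0$ forces two of these $x_\zeta$ to be non-zero. The case of $E_-$ is symmetric. All these differentials come from $\mathcal A_k$, so they remain independent on every stratum. Hence $\cX$ is strictly semistable, with $d=1$.

Both centres have codimension $p+1$, so by adjunction $\omega_\cX$ is the pullback of $(\bigotimes\eta_\zeta)^{\pm1}$. This has order $p$.

Over $\overline F$ we have $X=(Z\times A')/\mu_p^{2p}$. Here $A'$ is isogenous to $\mathcal A_{\overline F}$, the group acts on it by translations, and
\[Z=\Bigl\{\sum u_\zeta^p=\sum\zeta u_\zeta^p=0\Bigr\}\subset\P^{2p-1}.\]
The canonical cover is $(Z\times A')/G$, where $G$ is the kernel of the product map $\mu_p^{2p}\to\mu_p$. Its cohomology is $H^*(Z/G)\otimes H^*(A')$.

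Now $Z/G$ is the cover $w^p=\prod x_\zeta$ of the space $\P^r=\{\sum x_\zeta=\sum\zeta x_\zeta=0\}$, where $r=2p-3$. Setting $x_\zeta=\zeta g(\zeta)$ identifies $\P^r$ with the space of polynomials $g$ of degree at most $r$. If $g$ is monic with roots $t_j$, then $\prod x_\zeta=\pm\prod_j(t_j^{2p}-1)$. So $Z/G$ is a finite quotient of $C^r$, where $C$ is the curve $s^p=t^{2p}-1$. This curve is covered by a Fermat curve. Its Jacobian therefore has complex multiplication, and so has potentially good reduction. The same is true of $A'$, and hence $N=0$.
\end{proof}

\section{A Calabi--Yau threefold in mixed characteristic}

In this section $p=5$ and $k=\overline\F_5$.

\begin{theorem}\label{ex3}
Over a finite extension $R$ of $W$ there is a minimal model $\cX$ with the following properties. The generic fibre $X$ is a small resolution of a hypersurface of bidegree $(3,3)$ in $\P^2\times\P^2$ with $67$ nodes. The dual complex is a segment. For every $\ell$ we have $N=0$ on $H^*(X)$.
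\end{theorem}

Let $E\subset\P^2$ be the Fermat cubic $c=0$, which is supersingular. Put $A=E\times E\subset\P^2\times\P^2$, with coordinates $x,y$ and volume form $\omega_A=\omega_1\wedge\omega_2$. We call forms of bidegree $(3,3)$ \emph{bicubics}. They restrict onto the $81$-dimensional space $H^0(A,L)$, where $L=\cO(3,3)|_A$. We will degenerate to $c(x)c(y)=0$ in a direction $f$ such that the components of $\{f=0\}\subset A$ span $H^1(E)\otimes H^1(E)$. The difficulty is to keep the resulting nodes in characteristic $0$.

Put $m=x_0x_1x_2y_0y_1y_2$, and let $\kappa(f)$ be the coefficient of $m$ in a bicubic $f$. This defines a non-zero linear form on $H^0(A,L)$. Let $\Tr$ be the $p^{-1}$-linear operator on $k[x,y]$ which sends $m^{p-1}g^p$ to $g$ for each monomial $g$, and kills all other monomials. For a line bundle $M$ on $A$ or on $E$, the Cartier operator and the volume form give a map $\sC:H^0(M^p)\to H^0(M)$, which satisfies $\sC(s^pg)=s\,\sC(g)$. For $M=L$ it is
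\[\sC(g)=\Tr\bigl((c(x)c(y))^{p-1}g\bigr).\]

\subsection*{The curve}
We write divisor classes on $A$ as $(a,b,\alpha)$, where $a,b$ are the degrees over the two factors and $\alpha\in\End(E)$ is the induced correspondence. The intersection form is $ab'+a'b-\tr(\alpha\overline{\alpha'})$, and $L=(9,9,0)$.

The maximal order $\End(E)$ is generated by $\zeta$ and $\beta$, with $\zeta^2+\zeta+1=0$, $\beta^2=-2$ and $\tr(\zeta\beta)=1$. It has the basis
\[(\alpha_1,\dots,\alpha_4)=(\zeta,\zeta^2,\beta,\zeta\beta),\]
and $\delta=\sum\alpha_j=(1+\zeta)(\zeta+\beta)$ has degree $2$. Translates of graphs and of transposed graphs give elliptic curves $C_1,\dots,C_4$ of classes
\[(1,1,\alpha_1),\quad(1,1,\alpha_2),\quad(1,2,\alpha_3),\quad(2,1,\alpha_4).\]
Their pairwise intersection numbers are $3,4,3,2,4,7$. These are prime to $p$, so general translates form a nodal curve. Let $f_0$ be its equation, and put $M=L(-\sum C_j)$. Then $M$ has class $(4,4,-\delta)$, and $h^0(M)=14$.

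\begin{lemma}\label{choice}
For general $C_1,\dots,C_4$ there are $g,g'\in H^0(M)$ such that $f=f_0g$ and $f'=f_0g'$ have the following properties.
\begin{enumerate}
\item The divisor $C=C_0+C_1+\dots+C_4$ of $f$ is nodal, and $C_0=\{g=0\}$ is smooth.
\item $\kappa(f)=\kappa(f')=0$, and $\kappa(\sC(f^{p-1}f'))\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[(4,4,-\delta)=(1,2,-\delta)+(3,2,0)=(2,1,-\delta)+(2,3,0).\]
So after removing an arbitrary translate of a suitable elliptic curve, $M$ becomes an external product with degree $3$ on a chosen factor and degree $2$ on the other. A subscheme of length two embeds in one of the factors, so $M$ is very ample. Let $s$ be the equation of a general such elliptic curve. Then $H^0(M)\supset s\cdot(U\otimes U')$, where $U$ and $U'$ are complete linear systems on $E$ of degrees $3$ and $2$.

Put $\theta(g)=\kappa(f_0g)$. We claim that $\theta$ is non-zero on $s\cdot(U\otimes U')$, and on the space of sections vanishing along $C_i\cap C_j$, for each $i<j$. All these spaces are non-zero. After multiplication by $f_0$, each moves in an irreducible family of subspaces of $H^0(L)$ which is stable under translation by $A[9]$. The theta group of $L$ acts irreducibly on $H^0(L)$, so $\kappa$ cannot vanish on the general member. This proves the claim.

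View $\theta$ as a point of the projective space in which $M$ embeds $A$. By the claim it is not a node of $\sum_{j\geq1}C_j$. Nor does it lie on all the tangent spaces of $A$, or of one of the $C_j$, since that would give a non-zero section of the tangent bundle twisted by $M^{-1}$. The usual dimension count now shows that a general $g\in\ker\theta$ satisfies (1).

The inequality in (2) reads $\theta(\sC(g^{p-1}g'))\neq0$ and is an open condition. So it remains to find one pair $g,g'\in\ker\theta$ satisfying it. We use two facts about a function $\varphi$ on $E$. If $\varphi$ has exactly two simple poles, then so does $\sC\varphi$. If $\varphi$ has a single double pole, then $\sC\varphi$ is a non-zero constant, because $E$ is supersingular.

Choose $b\in U'$ with a double zero such that $a\mapsto\theta(sab)$ is non-zero on $U$. Regard the elements of $U$ as lines in a plane containing $E$, so that this linear form is a point $o$ of the plane. A general line $a$ through $o$ is transverse to $E$. Let $z\neq o$ be one of its points on $E$, and let $a'$ be another line through $z$. Then $\theta(sa'b)\neq0$, so there is a $b'$, not proportional to $b$, with $\theta(sa'b')=0$. Put $g=sab$ and $g'=sa'b'$. Then
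\[\sC(g^{p-1}g')=sab\,\sC(a'/a)\,\sC(b'/b)=sa''b,\]
where $a''$ is a line through $z$ different from $a$. Since $a''$ misses $o$, we have $\theta(sa''b)\neq0$.
\end{proof}

The curve $C_0$ has genus $15$, and the set $\Sigma$ of nodes of $C$ has $23+44=67$ elements.

\subsection*{Deformations preserving the nodes}
Choose bicubics $f,f_1,\dots,f_{80}$ over $W$ lifting a basis of $H^0(L)$, and consider
\[\Phi=c_1c_2+t\Bigl(f+\sum z_if_i\Bigr),\qquad c_1=c(x)+u_1x_0x_1x_2,\quad c_2=c(y)+u_2y_0y_1y_2.\]
Let $\mathcal S$ be an \'etale neighbourhood of the point $p=t=u=z=0$ in $\mathrm{Spec}\,W[t,u,z]$; we shrink it freely. Near $P\in\Sigma$, take $c_1,c_2$ as two of four coordinates. The Morse lemma, applied first in these two and then in the other two, gives \'etale coordinates in which
\begin{equation}\label{morse}
\Phi=\xi_1\xi_2+t(vw+h_P).
\end{equation}
Here $h_P$ is a function on $\mathcal S$. Modulo $t^2$ it is the critical value of $f_z=f+\sum z_if_i$ on $c_1=c_2=0$, minus $t$ times the value of $\frac{\partial f_z}{\partial c_1}\frac{\partial f_z}{\partial c_2}$ at the critical point. Let $\cM\subset\mathcal S$ be defined by the $h_P$, and put $Z=\cM\cap\{t=0\}$. Moving the five components of $C$ inside $A$ gives a subvariety $Z_0\subset Z$ of dimension $4+13=17$.

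\begin{lemma}\label{hull}
We have $Z=Z_0$, and this is smooth over $k$. There is a closed subscheme $\cN\subset\mathcal S$, smooth over $W[t]$, inside which
\[Z=\{p=t=0\},\qquad\cM=\{p=ta,\ tb=0\}\]
for functions $a$ and $b$, where $b|_Z$ is the function $\kappa(f_z)$.
\end{lemma}

\begin{proof}
We compute the linear parts of the $h_P$, in the variables $z,u,p,t$, at an arbitrary closed point of $Z_0$. We continue to denote this point by $f$.

\emph{The variables $z$.} These contribute the image of $H^0(L)\to L|_\Sigma$. Consider the sequence
\[0\to\cO_A\to L\otimes I_\Sigma\to\bigoplus_j\omega_{C_j}\to0.\]
The boundary map is onto $H^1(\cO_A)$, because $C_0$ is ample. So $h^0(L\otimes I_\Sigma)=1+19-2=18$, and the image has dimension $63$. By the residue theorem, it is the common kernel of the four independent forms
\[R_j(h)=\sum_{P\in\Sigma\cap C_j}\Res_P\Res_{C_j}(h\,\omega_A/f),\qquad j=1,\dots,4.\]

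\emph{The variables $u$ and $p$.} Take a first order deformation with $t=0$. The branches of $f_z=0$ deform $C_j$ away from $\Sigma$. Near a node, where the equation is $vw+h_P$, this differs from the deformation $v=0$ by the normal vector $h_P/w$. Thus $R_j(h)$ is the obstruction in $H^1(\omega_{C_j})\cong H^2(\cO_A)$ to deforming $\cO(C_j)$. Up to a constant independent of $j$, this obstruction is the pairing of the crystalline class of $C_j$ with the deformed volume form \cite[\S1]{Og}.

Choose a basis $e,e'$ of $H^1_{\rm cris}(E/W)$ such that the Hodge filtration of $c_i=0$ is spanned, to first order, by $e+u_ie'$. Then $\End(E)\otimes W$ consists of the maps
\[e\mapsto r_1e+pr_3e',\qquad e'\mapsto r_4e+r_2e'\qquad(r_i\in W),\]
and the pairing in question is $r_1u_1-r_2u_2-r_3p$ to first order. The $\alpha_j$ are a basis of $\End(E)$. So there are four independent constant combinations of the $R_j(h)$ whose linear parts at $t=0$ are $u_1$, $u_2$, $p$ and $0$. Call the last one $R_\lambda=\sum\lambda_jR_j$; it corresponds to $r_4=1$ and $r_1=r_2=r_3=0$.

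Modulo the classes of the two fibres, the de Rham class of $\sum\lambda_jC_j$ is $\pm e\otimes e$, a non-zero multiple of $\omega_A$. Hence there is a $1$-form $\eta=\eta_1\omega_1+\eta_2\omega_2$ with
\[d\eta=\mu\,\omega_A,\qquad\mu\neq0,\]
which has logarithmic poles of residue $\lambda_j$ along the $C_j$, and whose only other poles are logarithmic ones along some general fibres of the two projections. The constant $\mu$ does not depend on the point of $Z_0$.

\emph{The variable $t$.} We claim that $R_\lambda\bigl(\frac{\partial f}{\partial c_1}\frac{\partial f}{\partial c_2}\bigr)$ is a fixed non-zero multiple of $\kappa(f)$.

For a general vector $\nu\in k^3$, let $\partial=(\partial_\nu c)^{-1}\partial_\nu$, so that $\partial c=1$. Along $E$ this has simple poles at a finite set $\Pi$. For $x\in\Pi$ and a local section $g$ of $\cO_E(3)$, put $D_xg=\Res_x(\partial g\cdot\omega_E)$. This does not depend on how $g$ is extended off $E$. For a function $\varphi$ we have
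\[D_x(\varphi g)=\varphi(x)D_xg+\varepsilon_x\,g(x)\,(d\varphi/\omega_E)(x),\]
where $\varepsilon_x$ is the polar part of $\partial$ at $x$. By the residue theorem, $\sum_xD_xg=0$ for every global section $g$. Since $\partial$ is a rational splitting of the normal bundle sequence of $E$, the form $g\mapsto\sum_x\varepsilon_xg(x)$ is the Kodaira--Spencer map. It is therefore a non-zero multiple of the coefficient of $x_0x_1x_2$.

Choose such operators $\partial_1,\partial_2$ generally on the two factors, with poles $x\in\Pi_1$ and $y\in\Pi_2$. Consider the $2$-form $(\partial_1f\,\partial_2f/f)\,\omega_A$. Its double residues at $\Sigma$ are those appearing in the claim. By the residue theorem on $C_j$ and the antisymmetry of double residues, $R_j$ is the sum of its double residues taken first along the curves $x\times E$ and $E\times y$, and then at their points on $C_j$.

On $x\times E$, these residues weighted by the $\lambda_j$ are the residues along $C$ of the $1$-form $\varepsilon_x\,\partial_2f\,\eta_1\omega_2$. The other poles of this form are at $\Pi_2$, so the weighted sum is $-\sum_y\varepsilon_x\eta_1D_yf$. The curves $E\times y$ are treated in the same way, with the opposite sign. Altogether we obtain
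\[\sum_{x,y}\bigl(\varepsilon_y\,\eta_2\,D_xf-\varepsilon_x\,\eta_1\,D_yf\bigr).\]
Now $f\eta_2$ is regular on $E\times y$, and $f\eta_1$ is regular on $x\times E$. Hence $\sum_xD_x(f\eta_2)=0$ and $\sum_yD_y(f\eta_1)=0$. By the Leibniz rule and $d\eta=\mu\omega_A$, our sum equals
\[-\mu\sum_{x,y}\varepsilon_x\varepsilon_yf(x,y).\]
This proves the claim.

\emph{Conclusion.} At $t=0$ the linear parts span a space of dimension $66$ in the $83$ variables $z,u,p$. So $Z$ has tangent spaces of dimension $17$, and $Z=Z_0$ is smooth. Define $\cN$ by $65$ combinations of the $h_P$ whose linear parts in $z,u$ are independent. It is smooth over $W[t]$ of relative dimension $17$, so the ideal of $Z$ in $\cN$ is $J=(p,t)$. Our computation holds at every closed point of $Z$. Hence, modulo $J^2$, the two remaining equations are $p$ plus a multiple of $t$, and a non-zero constant times $\kappa(f_z)t$. The lemma follows.
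\end{proof}

\subsection*{Lifting to characteristic zero}
We must rule out that $p=0$ on $\cM$. The next lemma is a version with nodes of Yobuko's theorem that finite height implies liftability to $W_2$ \cite{Yob}. The computation follows the pattern of the Fedder type criterion in \cite{KTY}.

\begin{lemma}\label{lift}
Let $\Psi$ be a bicubic over $k$, and let $\widetilde\Psi$ be a lift to $W_2$. Suppose that the coefficient of $m^{p^2-1}$ in $\widetilde\Psi^{p^2-1}$ is non-zero in $W_2$. Then $\Psi$ has a lift to $W_2$ whose critical values at all the nodes of $\Psi=0$ vanish.
\end{lemma}

\begin{proof}
Let $\sigma$ be the Frobenius lift which raises the variables to their $p$th powers, and write $\widetilde\Psi^p-\sigma\widetilde\Psi=p\Delta$. At a node $P$, choose formal coordinates $s_i$ in which $\widetilde\Psi=s_1s_2+s_3s_4+ph$, with $h$ constant. Put $\fm=(s_i)$ and $\fm^{[p]}=(s_i^p)$. Since $\sigma s_i\equiv s_i^p$ modulo $p$, we have
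\[\Delta\in-h^p+\fm^{2p}+\fm^{[p]}.\]
Also $\fm^{4p-3}\subset\fm^{[p]}$ and $\Tr(\fm^{[p]})\subset\fm$. So for every bicubic $G$ vanishing at $P$,
\begin{equation}\label{trace}
\Tr(\Psi^{p-2}G\Delta)(P)=-h\,\Tr(\Psi^{p-2}G).
\end{equation}
Here $\Tr(\Psi^{p-2}G\Delta)$ is a bicubic and $\gamma(G)=\Tr(\Psi^{p-2}G)$ is a constant. If $G$ vanishes at all the nodes and $\gamma(G)\neq0$, then $\widetilde\Psi+p\,\gamma(G)^{-1}\Tr(\Psi^{p-2}G\Delta)$ is the required lift.

If $\gamma(\Psi)\neq0$, take $G=\Psi$. Otherwise \eqref{trace} shows that $G=\Tr(\Psi^{p-1}\Delta)$ vanishes at the nodes. In $W_2[x,y]$ we have
\[\widetilde\Psi^{p^2-1}=\widetilde\Psi^{p-1}\,\sigma(\widetilde\Psi^{p-1})-p\,\Psi^{p(p-2)}\Psi^{p-1}\Delta.\]
The coefficient of $m^{p^2-1}$ in the first term is $r\,\sigma(r)$, where $r$ is the coefficient of $m^{p-1}$ in $\widetilde\Psi^{p-1}$. This vanishes, because $p$ divides $r$. In the second term the coefficient is $-p\,\gamma(G)^{p^2}$. Hence $\gamma(G)\neq0$.
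\end{proof}

\begin{proposition}\label{point}
There is a point of $\cM$ with values in a finite extension $R$ of $W$ which passes through the origin. At this point $t\neq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{choice}, $\kappa$ vanishes at $f$ but not on $f_0H^0(M)$. So $b|_Z$ has a simple zero at the origin. Thus $\cN'=\{b=0\}$ is smooth over $W[t]$, and $f'$ gives a tangent vector to $Z'=Z\cap\cN'$. If $p$ does not divide $a$ on $\cN'$, then $\{p=ta\}\subset\cN'$ is flat over $W$ at the origin, and we are done.

Suppose that $p$ divides $a$. Then $\cM$ coincides with $\cN'_k$ where $t\neq0$, so it has no $W_2$-points there. On the other hand, for $t\neq0$ the derivatives of $\Phi$ in $t,z,u$, together with the tangent space to its $\mathrm{GL}_3\times\mathrm{GL}_3$-orbit, span all bicubics. So every lift of $\Phi$ to $W_2$ is equivalent to one in our family. By Lemma \ref{lift}, the coefficient of $m^{p^2-1}$ in $\widetilde\Phi^{p^2-1}$ therefore vanishes modulo $p^2$, for every lift $\widetilde\Phi$ to $\cN'$ of the family $\Phi$ on $\cN'_k$.

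On $\cN'_k$ the $u_i$ are divisible by $t$. We may therefore take $\widetilde\Phi=c(x)c(y)+t\tilde f$, where $\tilde f$ agrees with $f_z$ on $A$ along $Z'$. For a form $G$ of bidegree $(3i,3i)$, let $\Lambda_i(G)$ be the coefficient of $m^{p^2-1}$ in $G\cdot(c(x)c(y))^{p^2-1-i}$. Then
\[\sum_i\binom{p^2-1}{i}t^i\Lambda_i(\tilde f^{\,i})\equiv0\pmod{p^2}.\]
Each $\Lambda_i$ is the tensor square of a linear form on ternary forms of degree $3i$. For $i<p$ we have $c^{p^2-1-i}=c^{p-1-i}(c^{p-1})^p$. So modulo $p$ that linear form is a multiple of the $p$th power of the Hasse invariant of $E$, which is zero. Hence $\Lambda_i\equiv0$ modulo $p^2$ for $i<p$.

The binomial coefficient for $i=p$ is a unit, so $\Lambda_p(\tilde f^{\,p})\equiv0$ modulo $(p^2,t)$. Differentiate along the tangent vector given by $f'$ and divide by $p$. Over $k$ we have $\Lambda_p(G)=\kappa(\sC G)^p$ and $\sC(f^p)=0$, so we find that $\kappa(\sC(f^{p-1}f'))=0$. This contradicts Lemma \ref{choice}.
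\end{proof}

\begin{proof}[Proof of Theorem \ref{ex3}]
Take the point of Proposition \ref{point}, and let $e\geq1$ be the valuation of $t$. The hypersurface $\Phi=0$ over $R$ has trivial dualising sheaf. Its special fibre is $(E\times\P^2)\cup(\P^2\times E)$, and it is smooth over $R$ at the points of this fibre outside $A$. Along $A$ it is \'etale locally
\[\xi_1\xi_2=\pi^eg,\]
where $g$ is $1$, $v$ or, by \eqref{morse}, $vw$.

Blow up the component $\xi_1=\pi=0$. One chart is semistable. The other has the same form, with $e$ lowered by one. The form $d\log\xi_1\wedge dv\wedge dw$ still generates the dualising sheaf. Repeating this with the strict transform, after $e$ steps the special fibre is a chain. It consists of $\P^2\times E$, then $e-1$ $\P^1$-bundles over $A$, then the blow-up of $E\times\P^2$ along $C$. Each double surface is $A$.

The total space is now strictly semistable except along $67$ disjoint sections, where it has the equation $\xi_1\xi_2=vw$. These sections avoid the double surfaces. Along each we may choose either of the two small resolutions, and the result is a proper algebraic space $\cX$. We make the choices for which the last component becomes the successive blow-up of $E\times\P^2$ along the strict transforms of $C_0,\dots,C_4$. The special fibre is then a scheme with projective components, so $\cX$ is a minimal model with $\omega_\cX$ trivial. Its generic fibre is a small resolution of a nodal ample hypersurface in $\P^2\times\P^2$. It is thus geometrically simply connected, with $H^1(\cO_X)=H^2(\cO_X)=0$.

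The cokernel of $H^*(Y^{(0)})\to H^*(Y^{(1)})$ is the quotient of $H^*(A)$ by the images of the two end components. The cohomology of $E\times\P^2$ and $\P^2\times E$ accounts for every K\"unneth summand except $H^1(E)\otimes H^1(E)$. The exceptional divisors restrict to the curves $C_j$, whose classes span this summand because the $\alpha_j$ are a basis of $\End(E)$. So the cokernel is zero, and $N=0$ by Lemma \ref{crit}.
\end{proof}

\end{document}
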